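\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the Eckhaus criterion for Turing patterns of the Brusselator model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using the symmetries of the Bloch operator in place of Lyapunov--Schmidt expansions, we give a short
proof of the theorem of Sukhtayev, Zumbrun, Jung and Venkatraman that small Turing patterns of the
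Brusselator are diffusively stable inside the Eckhaus band and unstable outside it. The critical
spectrum is that of a real $2\times2$ matrix, whose determinant decides stability for all small
Floquet exponents at once. The proof also shows that the critical eigenvalues are always real, which
corrects a secondary claim in the 2016 preprint of these authors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a constant state of a reaction diffusion system loses stability by Turing's mechanism \cite{T},
periodic patterns appear for a whole band of wave numbers. Eckhaus \cite{E} predicted that the
stable ones fill a central subband, narrower by the factor $1/\sqrt3$. For the Swift--Hohenberg
equation this was justified in \cite{CE,M1,M2,S1}. Sukhtayev, Zumbrun, Jung and Venkatraman
\cite{SZJV} proved it for the Brusselator \cite{PL},
\begin{equation}\label{bruss}
\begin{aligned}
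\partial_tu_1&=4\partial_x^2u_1+2-(\beta+1)u_1+u_1^2u_2,\\
\partial_tu_2&=16\partial_x^2u_2+\beta u_1-u_1^2u_2,
\end{aligned}
\end{equation}
whose linearization is not self-adjoint. Wheeler and Zumbrun \cite{WZ1,WZ2} later treated general
systems, including convective ones. See also \cite{YRS} for long-wave stability of stripes in the
presence of advection.

The proofs in \cite{SZJV,WZ2} apply Lyapunov--Schmidt reduction to the eigenvalue problem, and
expand the corrector and the reduced matrix, both of which depend on the spectral parameter. In
\cite{SZJV} this is followed by Weierstrass preparation and by a separate discussion of three ranges
of the Floquet exponent.

Our aim is to prove the stability theorem of \cite{SZJV} without any of these steps. Symmetry leaves
only two unknown functions in the critical part of the Bloch operator. Their leading terms are read
off from the dispersion relation of the constant state and from two derivatives of the profile
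equation. Beyond the analytic implicit function theorem, we use only the basic properties of Riesz
projections \cite{K}.

\subsection{Turing instability and the Ginzburg--Landau approximation}
We recall the formal prediction, which serves here only for comparison. At distance $\eps^2$ from
threshold, the suitably normalized amplitude $A$ of the critical mode is expected to obey
\[
\partial_TA=d\,\partial_X^2A+eA-|A|^2A,\qquad X=\eps x,\quad T=\eps^2t,
\]
with $d,e>0$; see \cite{M3}. This equation has the steady solutions $\alpha e^{i\omega X}$,
$\alpha^2=e-d\omega^2$. Their perturbations with relative wave numbers $\pm\hat\sigma$ are governed
by the matrix
\begin{equation}\label{G}
G=\begin{pmatrix}-\alpha^2-d\hat\sigma^2-2d\omega\hat\sigma&-\alpha^2\\
-\alpha^2&-\alpha^2-d\hat\sigma^2+2d\omega\hat\sigma\end{pmatrix},
\end{equation}
with $\det G=d\hat\sigma^2(2e-6d\omega^2+d\hat\sigma^2)$; cf.\ \cite{TB}. Thus one expects existence
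for $\omega^2\le e/d$ and stability for $\omega^2<e/3d$. For \eqref{bruss} the coefficients are
$d=32/3$ and $e=2/3$, and the two intervals are
\[
I_E=\Big[-\frac14,\frac14\Big],\qquad I_S=\Big(-\frac1{4\sqrt3},\frac1{4\sqrt3}\Big).
\]

\subsection{The Brusselator model}
Put $\beta=4+b$ and move the constant state $(2,\beta/2)$ to the origin. Then \eqref{bruss} becomes
$\partial_tu=D\partial_x^2u+f(u,b)$, where $D=\diag(4,16)$ and
\[
f(u,b)=A_bu+\Big(\big(2+\tfrac b2\big)u_1^2+4u_1u_2+u_1^2u_2\Big)\begin{pmatrix}1\\-1\end{pmatrix},
\qquad A_b=\begin{pmatrix}3+b&4\\-4-b&-4\end{pmatrix}.
\]
At wave number $\nu/2$, the linearization about $0$ has the symbol $L(\nu,b)=A_b-\nu^2\diag(1,4)$,
and
\begin{equation}\label{symbol}
\tr L=b-1-5\nu^2,\qquad \det L=4\big((\nu^2-1)^2-b\nu^2\big).
\end{equation}
So both eigenvalues of $L(\nu,0)$ have negative real part unless $\nu=\pm1$. In that case they are
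$0$ and $-6$, with respective eigenvectors
\[
r_0=(2,-1)^\top,\qquad r_1=(1,-2)^\top.
\]
A pattern with wave number $k$ is a $2\pi$-periodic solution of
\begin{equation}\label{profile}
k^2D\partial_\xi^2u+f(u,b)=0,\qquad \xi=kx.
\end{equation}
We write $L^2$ and $H^m$ for the spaces of $2\pi$-periodic functions.

\subsection{Diffusive stability condition}
The spectrum on the line of the linearization about a pattern $u$ is the union, over
$|\sigma|\le\frac12$, of the spectra of the Bloch operators
\begin{equation}\label{bloch}
B=k^2D(\partial_\xi+i\sigma)^2+\partial_uf(u,b):\ H^2\subset L^2\to L^2 .
\end{equation}
The pattern is \emph{diffusively stable} if $0$ is a simple eigenvalue of $B$ at $\sigma=0$ and, for
some $\eta'>0$, one has $\Re\Sp B\le-\eta'\sigma^2$ for all $|\sigma|\le\frac12$. This is the
spectral hypothesis of the nonlinear stability theorems in \cite{S1,S2,JZ}.

\subsection{Main results}
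As in \cite{SZJV}, the parameters are $\eps\geq0$ and $\omega\in I_E$, with
\begin{equation}\label{param}
b=\eps^2,\qquad k=\tfrac12\big(2\eps\omega+\sqrt{1+4\eps^2\omega^2}\big).
\end{equation}
We begin with the patterns themselves.

\begin{theorem}[Existence]\label{t:exist}
There is $\eps_0>0$ such that, for $0<\eps<\eps_0$ and $|\omega|<\frac14$, equation \eqref{profile}
has exactly one small even solution $\tilde u_{\eps,\omega}\in H^2$ whose first component is
positive at $\xi=0$. Uniformly in $\omega$,
\begin{equation}\label{expansion}
\tilde u_{\eps,\omega}=\sqrt{\tfrac23(1-16\omega^2)}\,
\Big(\eps r_0-\eps^2\omega\big(\tfrac43r_1+\tfrac59r_0\big)\Big)\cos\xi+O(\eps^3).
\end{equation}
If $\eps=0$ or $|\omega|=\frac14$, the only small even solution is $\tilde u_{\eps,\omega}=0$.
\end{theorem}

\begin{proof}
See Section \ref{s:exist}.
\end{proof}

The main theorem concerns the Bloch operators $B$ of $\tilde u_{\eps,\omega}$.

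\begin{theorem}[Stability]\label{t:stab}
There are $\tilde\eps_0\in(0,\eps_0]$ and $\sigma_0,\delta,\eta>0$ such that the following hold for
all $\eps\in[0,\tilde\eps_0)$ and $\omega\in I_E$.
\begin{enumerate}
\item[(i)] For $|\sigma|<\sigma_0$ we have $\Sp B=S\cup\{\lambda_1,\lambda_2\}$, where
$\Re\lambda<-\delta$ on $S$ and the two eigenvalues $\lambda_j$, counted with multiplicity, are
$O(\eps^2+\sigma^2)$. For $\sigma_0\le|\sigma|\le\frac12$ we have $\Re\Sp B<-\delta$.
\item[(ii)] If $\omega\in I_S$ and $\eps<\eta(1-48\omega^2)$, then for all $|\sigma|<\sigma_0$
\begin{equation}\label{bounds}
\Re\lambda_1\le c(\eps,\omega)-2\sigma^2,\qquad \Re\lambda_2\le-\eta(1-48\omega^2)\sigma^2,
\end{equation}
where $c(\eps,\omega)=\lambda_1|_{\sigma=0}=-\frac43(1-16\omega^2)\eps^2(1+O(\eps))$. For $\eps>0$
we have $c<0$, and $\tilde u_{\eps,\omega}$ is diffusively stable.
\item[(iii)] If $\omega\in I_E\setminus\overline{I_S}$ and $0<\eps<\eta(48\omega^2-1)$, then
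$\Re\lambda_2>0$ for all sufficiently small $\sigma\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Section \ref{s:stab}.
\end{proof}

This contains the stability theorem \cite[Theorem 1.3]{SZJV}. The bounds stated there allow a term
linear in $\sigma$ and remainders $O(\sigma^3)$, which are absent from \eqref{bounds}. The threshold
for $\eps$, obtained there for each fixed $\omega$, is here quantified. The strict inequalities
necessarily exclude $\eps=0$, where the pattern vanishes and $0$ is a double eigenvalue.

The same argument yields two further results.

\begin{theorem}[Reality]\label{t:real}
For all $\eps\in[0,\tilde\eps_0)$, $\omega\in I_E$ and $|\sigma|<\sigma_0$, the eigenvalues
$\lambda_1,\lambda_2$ are real, and $\lambda_2-\lambda_1\ge(1-16\omega^2)\eps^2$.
\end{theorem}

\begin{proof}
See Section \ref{s:real}.
\end{proof}

\begin{theorem}[Dispersion relations]\label{t:disp}
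Put $\sigma=2\eps\hat\sigma$ and $\lambda_j=\eps^2\hat\lambda_j$. As $\eps\to0$, the $\hat\lambda_j$
differ by $O(\eps)$ from the eigenvalues of \eqref{G}, uniformly for $\omega\in I_E$ and bounded
$\hat\sigma$. For fixed $|\omega|<\frac14$ and small $\eps,\hat\sigma$,
\begin{equation}\label{disp}
\begin{aligned}
\hat\lambda_1&=-\frac43(1-16\omega^2)-\frac{32(1+16\omega^2)}{3(1-16\omega^2)}\hat\sigma^2
+O(\hat\sigma^4+\eps),\\
\hat\lambda_2&=-\frac{32(1-48\omega^2)}{3(1-16\omega^2)}\hat\sigma^2+O(\hat\sigma^4+\eps\hat\sigma^2).
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
See Section \ref{s:GL}.
\end{proof}

Theorems \ref{t:exist} and \ref{t:disp} recover \cite[Theorems 1.2 and 1.5]{SZJV}. The factor
$\omega$ multiplying $r_1$ in \eqref{expansion} is missing from the statement there, but is present
in Section 4.2 of that paper. Theorem \ref{t:real} extends the first half of
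\cite[Theorem 1.4]{SZJV} and disproves the second half; see Remark \ref{r:complex}. All such
references are to the arXiv version of August 2016.

\subsection{Discussion and open problems}
The tools we use are known. The patterns are constructed by the method of Crandall and Rabinowitz
\cite{CR1}, and Lemma \ref{l:coper} is a version of their exchange of stability \cite{CR2}.
Representing a Bloch operator on its critical spectral subspace by a matrix, and constraining that
matrix by symmetry, is Kato's reduction \cite{K} as applied to small periodic waves by Gallay and
Haragus \cite{GH}. Delcey and Haragus \cite{DH} took this approach to Turing patterns of the
Lugiato--Lefever equation, and their work is the closest in method. Deciding stability from the
product $\lambda_1\lambda_2$ is the strategy of Mielke and Schneider \cite{M1,M2,S1} in the
self-adjoint case.

The simplification comes from combining these tools with two observations. First, if the amplitude
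is treated as an independent variable, the reduced matrix is analytic and even in it. Its leading
part is then determined by the two cases of zero amplitude and zero Floquet exponent, and no
eigenfunction has to be expanded. Second, in the basis corresponding to $e^{\pm i\xi}$ the matrix is
real, and its off-diagonal entries have the same sign. Its eigenvalues are therefore real. The
argument based on $\lambda_1\lambda_2$, which was set aside in \cite{SZJV} for lack of this
information, becomes available again.

Reflection symmetry is essential to both observations, so the proof does not cover the convective
systems of \cite{WZ2}. It would be interesting to find an equally short argument for them. Like
\cite{SZJV}, we leave undecided a thin region at the edge of the Eckhaus band, here
$|1-48\omega^2|\le\eps/\eta$.

\section{Existence of periodic solutions}\label{s:exist}
We replace $(\eps,\omega)$ by $q=4\eps\omega$ and $s=\eps\sqrt{1-16\omega^2}$, and set $\kappa=2k$.
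Then \eqref{param} reads
\begin{equation}\label{sq}
b=q^2+s^2,\qquad \kappa-\kappa^{-1}=q,
\end{equation}
so that $\kappa^2=1+q\kappa=1+q+O(q^2)$. From now on $s$ may have either sign.

\begin{proposition}\label{p:family}
For $(s,q)$ near $0$ there is an analytic family $u(s,q)\in H^2$ of even solutions of
\eqref{profile}, \eqref{sq}, with $u(-s,q)(\xi)=u(s,q)(\xi+\pi)$ and
\begin{equation}\label{family}
u(s,q)=\sqrt{\tfrac23}\,s\Big(r_0-q\big(\tfrac13r_1+\tfrac5{36}r_0\big)\Big)\cos\xi
+O\big(|s|(s^2+q^2)\big).
\end{equation}
Every small nonzero even solution with $(b,\kappa)$ near $(0,1)$ belongs to this family.
\end{proposition}

\begin{proof}
Let $K=-\kappa^2\partial_\xi^2$ and $w=-(u_1+4u_2)$. The sum of the two equations in \eqref{profile}
says that $u_1=Kw$. Hence $u=(Kw,-\frac14(K+1)w)^\top$, and \eqref{profile} is equivalent to the
scalar equation
\begin{equation}\label{scalar}
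(K-1)^2w-bKw=Kw\cdot\big(K-1+\tfrac b2K\big)w-\tfrac14(Kw)^2\cdot(K+1)w,\qquad w\in H^4.
\end{equation}
Let $Z$ be the space of even functions in $H^4$ orthogonal to $\cos\xi$. Substitute $w=av$, where
$v=\cos\xi+z$ and $z\in Z$, and divide by $a$:
\begin{equation}\label{divided}
(K-1)^2v-bKv=aKv\cdot\big(K-1+\tfrac b2K\big)v-\tfrac14a^2(Kv)^2\cdot(K+1)v.
\end{equation}
This holds at $(z,b,a,q)=0$. Its linearization there in $(z,b)$ is
$(1+\partial_\xi^2)^2z-b\cos\xi$, an isomorphism from $Z\times\R$ onto the even functions in $L^2$.
The implicit function theorem gives locally unique analytic solutions $z(a,q)$, $b(a,q)$. At $a=0$
they are $z=0$, $b=q^2$. Since $(a,v(\xi))\mapsto(-a,-v(\xi+\pi))$ preserves \eqref{divided},
reversing the sign of $a$ translates $w$ by $\pi$ and leaves $b$ unchanged. Thus
$b=q^2+a^2h(a,q)$, with $h$ analytic and even in $a$.

To find $h$, write $O_j$ for terms of order at least $j$ in $(a,q)$. We have
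$(K-1)\cos\xi=(q+O_2)\cos\xi$, so the right side of \eqref{divided} is $O_2$, and hence $z=O_2$. The
right side therefore equals $aq\cos^2\xi-\frac12a^2\cos^3\xi+O_3$, which gives
\[
z=aq\big(\tfrac12+\tfrac1{18}\cos2\xi\big)-\tfrac1{512}a^2\cos3\xi+O_3 .
\]
Now compare coefficients of $\cos\xi$ in \eqref{divided}. Up to $O_4$, the first term on the right
contributes only through $a\cos\xi\cdot(K-1)z$, and we obtain
\[
\kappa^2(q^2-b)=\big(-\tfrac12+\tfrac1{12}\big)a^2q-\tfrac3{16}a^2\kappa^4(\kappa^2+1)+O_4,
\qquad\text{so}\qquad h=\tfrac38\big(1+\tfrac{47}{18}q+O_2\big).
\]
Consequently $s=a\sqrt h$ is an analytic change of variable, odd in $a$, for which $b=q^2+s^2$. Its
inverse is $a=\sqrt{8/3}\,s\,(1-\frac{47}{36}q+O_2)$. Inserting this into
$u=\frac a2(2+2q,-1-\frac q2)^\top\cos\xi+aO_2$ gives \eqref{family}.

Finally, let $w=a\cos\xi+\zeta$, $\zeta\in Z$, be any small nonzero solution of \eqref{scalar}.
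Inverting $(1+\partial_\xi^2)^2$ on $Z$ gives
$\|\zeta\|_{H^4}\le C(|b|+|q|+\|w\|_{H^4})\|w\|_{H^4}$. So $a\ne0$ and $z=\zeta/a$ is small, and
local uniqueness applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exist}]
The small nonzero even solutions are the $u(s,q)$ with $q=4\eps\omega$ and
$s^2=\eps^2(1-16\omega^2)\neq0$. By \eqref{family}, the first component at $\xi=0$ has the sign of
$s$. Taking $s\geq0$ in \eqref{family} gives \eqref{expansion}.
\end{proof}

\section{Stability of periodic solutions}\label{s:stab}
Let $B=B(s,q,\sigma)$ be the operator \eqref{bloch} for $u=u(s,q)$. As a bounded map $H^2\to L^2$,
it is analytic in its three arguments. Put
\[
\rho^2=s^2+q^2+\sigma^2=\eps^2+\sigma^2,\qquad \check h(s,q,\sigma)=h(s,q,-\sigma)
\]
for any function $h$. At $s=0$ the coefficients of $B$ are constant, and $B$ acts on
$\C^2e^{in\xi}$ as the matrix $L(\kappa(n+\sigma),q^2)$.

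We first isolate the critical spectrum. The operator $B$ has compact resolvent, and is the sum of a
nonpositive self-adjoint operator and a uniformly bounded one. Pairing $BW=\lambda W$ with $W$ shows
that the eigenvalues with $\Re\lambda\ge-1$ stay in a fixed compact set. Invertibility of
$B-\lambda$ is an open condition, so this part of the spectrum is upper semicontinuous in
$(s,q,\sigma)$. By \eqref{symbol}, the spectrum of $B(0,0,\sigma)$, $|\sigma|\le\frac12$, lies in
$\Re\lambda<0$, except for the eigenvalue $0$ at $\sigma=0$. The generalized eigenspace of the latter
is spanned by $r_0e^{\pm i\xi}$. We conclude:
\begin{enumerate}
\item[(a)] There is $\delta\in(0,1)$ such that, for small $\rho$, the spectrum of $B$ in
$\Re\lambda\ge-\delta$ lies in $|\lambda|<\delta/2$.
\item[(b)] For each $\sigma_0>0$ there is $\delta'>0$ such that $\Re\Sp B<-\delta'$ for
$\sigma_0\le|\sigma|\le\frac12$ and small $\eps$.
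\end{enumerate}
For small $\rho$ the Riesz projection
$\Pi=\frac1{2\pi i}\oint_{|\lambda|=\delta/2}(\lambda-B)^{-1}d\lambda$ is thus analytic and of rank
two, and $e_\pm=\Pi(r_0e^{\pm i\xi})$ is an analytic basis of its range. Let $M(s,q,\sigma)$ be the
matrix of $B|_{\ran\Pi}$ in this basis. Its eigenvalues are the critical eigenvalues
$\lambda_1,\lambda_2$.

\begin{lemma}\label{l:form}
There are real-valued analytic functions $p$ and $\gamma$ of $(s,q,\sigma)$, even in $s$, such that
\begin{equation}\label{M}
M=\begin{pmatrix}p&-s^2\gamma\\-s^2\check\gamma&\check p\end{pmatrix},
\qquad p(0,q,\sigma)=-\tfrac83\sigma(q+\sigma)+O(\rho^3).
\end{equation}
\end{lemma}

\begin{proof}
We use three symmetries of $B$. Each is inherited by $\Pi$, and so acts on $e_\pm$ as it acts on
$r_0e^{\pm i\xi}$.
\begin{itemize}
\item The antilinear map $W(\xi)\mapsto\overline{W(-\xi)}$ commutes with $B$, since $u$ is real and
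even, and it fixes $e_\pm$. So $M$ is real.
\item The reflection $W(\xi)\mapsto W(-\xi)$ conjugates $B(\sigma)$ to $B(-\sigma)$ and sends
$e_\pm(\sigma)$ to $e_\mp(-\sigma)$. So $M_{22}=\check M_{11}$ and $M_{21}=\check M_{12}$.
\item The translation $W(\xi)\mapsto W(\xi+\pi)$ conjugates $B(s)$ to $B(-s)$ and sends $e_\pm(s)$
to $-e_\pm(-s)$. So $M$ is even in $s$.
\end{itemize}
At $s=0$, both $B$ and $\Pi$ preserve each space $\C^2e^{in\xi}$, so $M$ is diagonal. By evenness,
its off-diagonal entries are divisible by $s^2$. Moreover $p(0,q,\sigma)$ is the small eigenvalue of
$L(\nu,q^2)$ with $\nu=\kappa(1+\sigma)$. Since $\nu^2-1=q+2\sigma+O(\rho^2)$, \eqref{symbol} gives
$\det L=16\sigma(q+\sigma)+O(\rho^3)$. Divide by the other eigenvalue, which is $-6+O(\rho)$.
\end{proof}

\subsection{The co-periodic case $\sigma=0$}
The remaining information about $M$ comes from differentiating the profile equation in $\xi$ and in
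$s$.

\begin{lemma}\label{l:coper}
At $\sigma=0$ we have $p=-s^2\gamma$, and the eigenvalues of $M$ are $-2s^2\gamma$ and $0$.
Furthermore $\gamma(0,0,0)=\frac23$.
\end{lemma}

\begin{proof}
At $\sigma=0$ the projection $\Pi$ preserves parity. The even and odd parts of its range are spanned
by $e_++e_-$ and $e_+-e_-$. By \eqref{M} these are eigenfunctions, with eigenvalues $p-s^2\gamma$
and $p+s^2\gamma$. For $s\neq0$, $\partial_\xi u$ is a nonzero odd element of
$\ker B\subset\ran\Pi$, so $p+s^2\gamma=0$. This extends to $s=0$ by continuity, and the even
eigenvalue is $-2s^2\gamma$.

Differentiating \eqref{profile} in $s$, with $b=q^2+s^2$, gives
$B\partial_su=-2s(u_1+\frac12u_1^2)(1,-1)^\top$. Apply $\Pi$ and divide by $-2s^2$. Since
$\partial_su$ is even and $(1,-1)^\top=\frac13(r_0+r_1)$, we get
\[
\gamma\,\Pi\partial_su=\Pi\Big[\frac{u_1+\frac12u_1^2}{3s}\,(r_0+r_1)\Big].
\]
Let $(s,q)\to0$. By \eqref{family}, $\partial_su\to\sqrt{2/3}\,r_0\cos\xi$ and
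$u_1/s\to2\sqrt{2/3}\cos\xi$. The limit of $\Pi$ fixes $r_0\cos\xi$ and annihilates $r_1\cos\xi$.
Hence $\gamma(0,0,0)=\frac23$.
\end{proof}

\subsection{The general case}
Since $p$ is even in $s$, its Taylor series has no terms $s$, $sq$ or $s\sigma$. The two lemmas
therefore give
\begin{equation}\label{p}
p=-\tfrac23s^2-\tfrac83\sigma(q+\sigma)+O(\rho^3),\qquad \gamma=\tfrac23+O(\rho).
\end{equation}
We take $\rho$ so small that $\gamma\ge\frac12$. Then the eigenvalues of $M$ are the real numbers
\begin{equation}\label{roots}
\lambda_{1,2}=\tfrac12(p+\check p)\mp\sqrt{\tfrac14(p-\check p)^2+s^4\gamma\check\gamma}.
\end{equation}

\begin{proposition}\label{p:key}
Let $c=-2s^2\gamma(s,q,0)$. For small $\rho$,
\begin{align}
\lambda_1&\le c-2\sigma^2,\label{l1}\\
\lambda_1\lambda_2&=\tfrac{32}9\sigma^2\big(s^2-2q^2+2\sigma^2+O(\rho^3)\big).\label{det}
\end{align}
\end{proposition}

\begin{proof}
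If an analytic function is even in $\sigma$ and vanishes at $\sigma=0$, then every term of its
Taylor series is divisible by $\sigma^2$. A Taylor remainder $O(\rho^j)$ of such a function is thus
$O(\sigma^2\rho^{j-2})$. By Lemma \ref{l:coper}, this applies to both
\[
\ell=\tfrac12(p+\check p)-s^2\sqrt{\gamma\check\gamma}-c
\qquad\text{and}\qquad
\det M=p\check p-s^4\gamma\check\gamma .
\]
By \eqref{p}, $\ell=-\frac83\sigma^2+O(\rho^3)$, so in fact
$\ell=-\frac83\sigma^2+O(\sigma^2\rho)\le-2\sigma^2$. Since $\lambda_1\le c+\ell$ by \eqref{roots},
this proves \eqref{l1}. Again by \eqref{p},
\[
\det M=\big(\tfrac23s^2+\tfrac83\sigma^2\big)^2-\tfrac{64}9q^2\sigma^2-\tfrac49s^4+O(\rho^5)
=\tfrac{32}9\sigma^2(s^2-2q^2+2\sigma^2)+O(\rho^5),
\]
and the remainder is in fact $O(\sigma^2\rho^3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stab}]
Choose $\tilde\eps_0$ and $\sigma_0$, independently of $\omega$, so small that all of the above
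applies and the term $O(\rho^3)$ in \eqref{det} is at most $C_1\eps^3+\sigma^2$ in absolute value.
By \eqref{p} and \eqref{roots}, $|\lambda_j|\le C_2\rho^2$. Part (i) follows from (a) and (b), after
decreasing $\tilde\eps_0$ and $\delta$.

Put $\theta=1-48\omega^2$, so that $s^2-2q^2=\theta\eps^2$, and let
$\eta=\min\{1/(2C_1),1/C_2\}$. For $\eps<\eta|\theta|$ we have
$C_1\eps^3\le\frac12|\theta|\eps^2$.

Suppose that $\theta>0$. At $\sigma=0$, Lemma \ref{l:coper} gives $\lambda_1=c$ and $\lambda_2=0$.
The formula for $c$ follows from \eqref{p}, and $c\le-s^2<0$ if $\eps>0$. The first bound in
\eqref{bounds} is \eqref{l1}. For $\sigma\ne0$ we have $0<-\lambda_1\le C_2\rho^2$, while
\eqref{det} and $\theta\le1$ give
\[
\lambda_1\lambda_2\ge\tfrac{32}9\sigma^2\big(\tfrac12\theta\eps^2+\sigma^2\big)
\ge\theta\sigma^2\rho^2 .
\]
Hence $\lambda_2\le-\eta\theta\sigma^2$. Together with (i), these bounds give diffusive stability for
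$\eps>0$, and (ii) is proved.

Suppose that $\theta<0$. Then \eqref{det} gives
$\lambda_1\lambda_2\le\frac{32}9\sigma^2(3\sigma^2-\frac12|\theta|\eps^2)$, which is negative for
$0<\sigma^2<|\theta|\eps^2/6$. So $\lambda_2>0$ for small $\sigma\neq0$, which is (iii).
\end{proof}

\subsection{Reality of the critical eigenvalues}\label{s:real}

\begin{proof}[Proof of Theorem \ref{t:real}]
Reality is contained in \eqref{roots}, which also gives
$\lambda_2-\lambda_1\ge2s^2\sqrt{\gamma\check\gamma}\ge s^2$.
\end{proof}

\begin{remark}\label{r:complex}
The second half of \cite[Theorem 1.4]{SZJV} asserts that $\lambda_1,\lambda_2$ are nonreal at
$\sigma=\sqrt{6\omega\eps}$, for small $\eps$ and all $\omega$ in an interval $(\omega_0,\frac14]$.
Theorem \ref{t:real} rules this out. At $\omega=\frac14$ one can check the point directly. There the
pattern is zero, and the $\lambda_j$ are the small eigenvalues of the two real matrices
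$L(\kappa(\sigma\pm1),\eps^2)$. Each of these has its other eigenvalue near $-6$, so the
$\lambda_j$ are real.
\end{remark}

\section{Comparison with the Ginzburg--Landau approximation}\label{s:GL}

\begin{proof}[Proof of Theorem \ref{t:disp}]
Let $d=\frac{32}3$ and $\alpha^2=\frac23(1-16\omega^2)$. For bounded $\hat\sigma$ we have
$\rho=O(\eps)$, and \eqref{p} becomes
\[
\eps^{-2}p=-\alpha^2-d\hat\sigma^2-2d\omega\hat\sigma+O(\eps),\qquad
\eps^{-2}s^2\gamma=\alpha^2+O(\eps).
\]
In other words, $\eps^{-2}M=G+O(\eps)$. The square root in \eqref{roots} is the Euclidean length of
the vector $(\frac12(p-\check p),s^2\sqrt{\gamma\check\gamma})$, and length is a Lipschitz function.
Hence
\[
\hat\lambda_{1,2}=-\alpha^2-d\hat\sigma^2\mp\sqrt{\alpha^4+4d^2\omega^2\hat\sigma^2}+O(\eps),
\]
which is the first assertion. For fixed $|\omega|<\frac14$, expanding the square root gives the first
line of \eqref{disp}. For the second line, write \eqref{det} as
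\[
\hat\lambda_1\hat\lambda_2=\tfrac{128}9\hat\sigma^2\big(1-48\omega^2+8\hat\sigma^2+O(\eps)\big)
\]
and divide by $\hat\lambda_1=-\frac43(1-16\omega^2)+O(\hat\sigma^2+\eps)$.
\end{proof}

\end{document}
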